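\documentclass[12pt,envcountsect,envcountsame,runningheads]{llncs}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb{E}}

\title{Planarizing an Unknown Surface in $O(m+g\log g)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Makarychev and Sidiropoulos [APPROX 2012] showed that a stochastic embedding of a genus-$g$ graph into planar graphs, with the optimal distortion $O(\log(g+1))$, can be computed in polynomial time without a drawing of the graph.

We reduce the expected running time to $O(m+g\log g)$, where $m$ is the number of edges. This is linear, and hence optimal, whenever $g=O(m/\log m)$. The second term is the cost of one tree embedding of a graph with $O(g)$ edges. The rest of the algorithm takes linear time on every input.
\end{abstract}

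\section{Introduction}

Many problems are easier on planar graphs than in general, and it is natural to ask how much of this advantage survives on a surface of genus $g$. Stochastic planarization gives a general answer for problems about distances. One replaces the input by a random planar graph in which no distance shrinks and every distance grows little in expectation (see Section~\ref{sec:prelims}). Sidiropoulos \cite{Sid10} proved that distortion $O(\log(g+1))$ suffices, and this is tight \cite{BLS10}.

His algorithm needs a drawing of the graph, and finding a drawing of minimum genus is NP-hard \cite{Tho89}. Makarychev and Sidiropoulos \cite{MS12} removed this requirement. Their algorithm runs in polynomial time, but is far from linear. When $g\le\log n$ it finds a drawing in time exponential in $g$. Otherwise it makes repeated calls to a separator algorithm based on semidefinite programming. The reduction can therefore cost much more than the planar algorithm that follows it.

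We give an algorithm with the same distortion whose running time is linear for almost the entire range of $g$. All hidden constants in this paper are absolute.

\begin{theorem}[Main result]\label{thm:main}
Given an edge-weighted graph $G$ with $m$ edges and genus $g>0$, one can sample from a stochastic embedding of $G$ into planar graphs on $V(G)$, with distortion $O(\log(g+1))$, in expected time $O(m+g\log g)$. Neither a drawing of $G$ nor the value of $g$ is needed.
\end{theorem}

The term $g\log g$ is spent only in the last step, which is a call to the tree embedding algorithm of Blelloch, Gu and Sun \cite{BGS17}. The preceding steps achieve the following.

\begin{theorem}[Linear-time reduction]\label{thm:reduction}
Given only $G$, one can sample in expected time $O(m)$ from a stochastic embedding of $G$ with distortion $O(1)$, in which every host graph consists of a core with $O(g)$ edges and of disjoint planar graphs, each sharing one vertex with the core.
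\end{theorem}

We do not obtain linear time in Theorem~\ref{thm:main} when $g=\omega(m/\log m)$. Theorem~\ref{thm:reduction} shows that the remaining question is one about arbitrary graphs. If graphs with $N$ edges can be planarized with distortion $O(\log N)$ in time $f(N)$, then graphs of genus $g$ can be planarized with distortion $O(\log(g+1))$ in time $O(m)+f(O(g))$. Conversely, every graph with $g$ edges has genus at most $g$, so an algorithm for genus at most $g$ must handle all such graphs.

\subsection{Applications}

Theorem~\ref{thm:main} speeds up the general reduction of \cite{Sid10,MS12}. In a \emph{linear minimization problem} on a set $V$, we have non-negative coefficients $c_{u,v}$ and a family ${\cal I}\subset\mathbb{R}_+^{V\times V}$ of feasible solutions. For a graph $G$ on $V$, the cost of $s\in{\cal I}$ is $\sum_{u,v}c_{u,v}s_{u,v}d_G(u,v)$. Solving the problem on a sample from Theorem~\ref{thm:main} gives the next statement, by linearity of expectation.

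\begin{corollary}
Suppose that a linear minimization problem has an $\alpha$-approximation algorithm running in time $f(n)$ on $n$-vertex planar graphs. Then on graphs of genus $g>0$, given without a drawing, it has an algorithm with expected approximation ratio $O(\alpha\log(g+1))$ and expected running time $f(n)+O(m+g\log g)$.
\end{corollary}

\subsection{Overview of the Algorithm}

Like \cite{MS12}, we look for a few root paths of a shortest-path tree whose removal leaves a planar graph, and we find them using path separators. Our separators come from a greedy sweep. We split the graph into connected parts and scan the tree from the leaves upwards. The root path of a vertex is removed when keeping that vertex would link two other parts. Each such event exhibits a vertex adjacent to three connected sets, so Euler's formula bounds the number of events. The surface appears only in this count.

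In linear time the sweep finds $O(g+1)$ root paths that separate the edges in a balanced way. Recursion then gives $O(g\log n)$ planarizing paths in time $O(m\log n)$, compared with $O(g^2\log^{5/2}n)$ paths in \cite{MS12}. Alternatively, one sweep can cut the graph into pieces small enough for table lookup. This gives $O(m/\log^{1/4}m+g)$ planarizing paths in linear time.

Next we show how to use $k$ planarizing paths to shrink the graph to a core with $O(k+g)$ edges, in linear time and with constant distortion. We first contract the graph randomly onto the paths. After thinning out the edges between the paths, we obtain a graph that locally looks like a cylinder, away from $O(k+g)$ vertices. We then contract randomly onto those vertices.

The distortion of this step does not depend on $k$, and the core is a minor of the input. We may therefore use many more paths than necessary, and repeat the step. After at most nine rounds the core has $O(g)$ edges.

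\subsection{Related Work}

Stochastic planarization was introduced by Indyk and Sidiropoulos \cite{IS07}, by analogy with tree embeddings \cite{Bar96,FRT04}. Their bound $2^{O(g)}$ was improved to $O(g^2)$ by Borradaile, Lee and Sidiropoulos \cite{BLS10}, and then to $O(\log(g+1))$ in \cite{Sid10}. To our knowledge, no linear-time algorithm with this distortion has been published for unbounded $g$, even when a drawing is given.

A drawing can be found in linear time for fixed $g$, but the known dependence on $g$ is at least exponential \cite{Moh99,KMR08}. Drawings of genus $(g\log n)^{O(1)}$ can be found in polynomial time \cite{CS13,KS15}. Fast algorithms that need no drawing are known for planarizing vertex sets \cite{DV95}. For a fixed excluded minor, they are also known for vertex separators \cite{RW09} and for decompositions by polylogarithmically many shortest paths \cite{SPD26}.

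Section~\ref{sec:peeling} adapts known ideas. Lemma~\ref{lem:clusters} uses the chopping argument of Klein, Plotkin and Rao \cite{KPR93}; decompositions of this kind with strong diameter are due to Abraham et al.\ \cite{AGMW10}. Lemma~\ref{lem:peeling} is a variant of the Peeling Lemma of Lee and Sidiropoulos \cite{LS09} and of the connected $0$-extensions of Englert et al.\ \cite{EGK14}. We prove both lemmas because we need linear time and a local planarity hypothesis.

\subsection{Preliminaries}\label{sec:prelims}

Graphs are simple, and the input is connected. Edge lengths $\ell(e)$ are positive integers; edges of length zero can be contracted in advance. We use a word RAM in which a vertex name or a length fits in $O(1)$ words. In this model, single-source shortest paths \cite{Tho99} and planarity testing \cite{HT74} take linear time.

Two vertex sets are \emph{adjacent} if an edge joins them. The \emph{volume} $\vol(X)$ of a vertex set is the sum of its degrees, so $\vol(V(G))=2m$.

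Let $T$ be a spanning tree with root $r$. A vertex set $R$ is \emph{rooted} if it contains $r$ and is closed under taking parents. Its \emph{leaves} are the vertices of $R\setminus\{r\}$ with no child in $R$. Thus a rooted set with $k\geq 1$ leaves is a union of $k$ root paths. The \emph{twigs} of $R$ are the vertex sets of the components of $T\setminus R$. We call $R$ \emph{planarizing} if the graph $G/R$, obtained by contracting $R$ to one vertex, is planar. In that case $G\setminus R$ is planar too.

\paragraph{Graphs on surfaces.}
From now on, genus means Euler genus. It is at most twice the orientable genus and at most the non-orientable genus, so our results hold for those as well. We use the following standard facts \cite{MT01}. Genus does not increase under taking minors, and it is additive over blocks. A graph with $N$ vertices and genus $g$ has at most $3N+3g$ edges, and at most $2N+2g$ if it is bipartite.

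\begin{lemma}\label{lem:hubs}
Suppose that a graph of genus at most $g$ has $p+q$ disjoint connected vertex sets, $p$ of which are called hubs. If each of the other $q$ sets is adjacent to three hubs, then $q\le 2p+2g$.
\end{lemma}
\begin{proof}
Contracting the sets yields a bipartite minor with $p+q$ vertices and $3q$ edges. Hence $3q\le 2(p+q)+2g$.
\qed
\end{proof}

\paragraph{Metric embeddings.}
A \emph{stochastic embedding} of $G$ with \emph{distortion} $D$ is a random weighted graph $H$ with $V(H)\supseteq V(G)$, such that for all $u,v\in V(G)$ we have $d_H(u,v)\ge d_G(u,v)$ always, and $\E[d_H(u,v)]\le D\cdot d_G(u,v)$. For the second condition it suffices that $\E[d_H(u,v)]\le D\cdot\ell(uv)$ for every edge $uv$.

We call the embedding a \emph{reduction} if $V(H)=V(G)$ and $H$ comes with a connected subgraph $M$, its \emph{core}, such that:
\begin{description}
\item{(i)} ignoring lengths, $M$ is a minor of $G$;
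\item{(ii)} $H$ is the union of $M$ and of disjoint planar graphs, each sharing exactly one vertex with $M$.
\end{description}
Reductions compose. If we apply a reduction with distortion $D'$ to $M$ and substitute the result for $M$ in $H$, we get a reduction of $G$ with distortion $DD'$. Condition (ii) is preserved because gluing two planar graphs at a vertex gives a planar graph.

\section{Computing Path Separators in Linear Time}

In this section and the next, $G$ is a connected graph with $m$ edges and genus $g\geq 0$, and $T$ is any rooted spanning tree of $G$. We begin with the sweep.

\begin{lemma}[Separating the parts of a partition]\label{lem:sweep}
Let $R_1$ be a rooted set, and let $V(G)\setminus R_1$ be partitioned into connected parts, each a union of twigs of $R_1$. Suppose that at most $p$ parts are adjacent to another part. Then in time $O(m)$ we can compute a rooted set $R\supseteq R_1$, with at most $16(p+g+1)$ leaves outside $R_1$, such that every component of $G\setminus R$ meets at most two parts.
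\end{lemma}
\begin{proof}
We process the vertices of each part $A$, children before parents, and either keep or remove each of them. A \emph{fragment} of $A$ is a component of the subgraph induced by the vertices of $A$ kept so far. We remove $v$ if it has a removed child, or if keeping it would create a fragment adjacent to two different parts other than $A$. Otherwise we keep $v$. Let $R$ consist of $R_1$ and all removed vertices. This set is rooted.

Every fragment is adjacent to at most one other part. If there is such a part, we call it the \emph{label} of the fragment. When a fragment of $A$ is adjacent to a fragment of $B$, their labels are $B$ and $A$ respectively. Therefore every component of $G\setminus R$ meets at most two parts.

To implement the procedure, we store the label of each fragment at all its vertices. The fate of $v$ is then decided by inspecting its neighbors. If $v$ is kept and its fragment has a label, a graph search from $v$ passes the label to the unlabeled vertices of that fragment. Each vertex is labeled at most once, so the total time is $O(m)$.

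It remains to bound the set $L$ of leaves of $R$ outside $R_1$. A vertex $x\in L$ in a part $A$ was removed by the second rule. Since fragments only grow, there are two different parts $B_x,B'_x\ne A$ with the following property at the end. For each $B\in\{B_x,B'_x\}$, the vertex $x$ is adjacent to $B$ or to a fragment of $A$ with label $B$.

Color every part red or blue, independently and uniformly. With probability $1/8$, the part of $x$ is red and both $B_x$ and $B'_x$ are blue. Fix a coloring in which this holds for at least $|L|/8$ vertices $x$. We define the following hubs.
\begin{itemize}
\item Every blue part $B$ that is adjacent to another part forms a hub, together with all fragments of red parts that have label $B$.
\item The set $R_1$ forms a hub, together with all removed vertices of red parts that are not in $L$. This set is rooted, since parts are unions of twigs.
\end{itemize}
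These are at most $p+1$ disjoint connected sets, and they avoid the vertices of $L$ in red parts. Each of the vertices $x$ above is adjacent to the hubs of $B_x$ and $B'_x$, and its parent lies in the last hub. Lemma~\ref{lem:hubs} gives $|L|/8\le 2(p+1)+2g$.
\qed
\end{proof}

We now construct a partition to which the sweep applies.

\begin{lemma}[Computing path separators]\label{lem:separator}
Given $0<s\le t$, we can compute in time $O(m)$ a rooted set $R$ with $O(m/s+g+1)$ leaves, such that every component $C$ of $G\setminus R$ satisfies
\[
\vol(C)\le 4t+4\min\{t^2,\ ms/t\}.
\]
\end{lemma}
\begin{proof}
Let $R_0$ consist of $r$ and all vertices whose subtree in $T$ has volume at least $s$. This is a rooted set with at most $2m/s$ leaves, and each of its twigs has volume less than $s$.

Extend $T\setminus R_0$ to a forest $T'$ consisting of one spanning tree for each component of $G\setminus R_0$. Root these trees arbitrarily and scan them bottom-up. Whenever the remaining subtree of a vertex has volume at least $t$, put that vertex in a set $Z$ and discard the subtree. Then $|Z|\le 2m/t$, and every component of $T'\setminus Z$ has volume less than $t$.

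Let $R_1$ be the union of $R_0$ and the root paths in $T$ of the vertices of $Z$. It has at most $4m/s$ leaves. Call a vertex \emph{special} if it lies in a twig of $R_0$ that meets $Z$. The special vertices have total volume at most $2ms/t$.

Call the components of $T'\setminus R_1$ \emph{units}. Every unit is a connected union of twigs of $R_1$, with volume less than $t$. We form \emph{groups} of units, one group at a time. A group starts with an unused unit. We add unused units adjacent to it in $G$, one by one, until its volume is at least $t$ or no such unit is left. The group is \emph{full} in the first case and \emph{light} otherwise. There are at most $2m/t$ full groups, each of volume less than $2t$. No two light groups are adjacent, since otherwise the earlier one would have kept growing.

Consider a light group $A$ that is adjacent to a full group and contains a vertex that is not special. The twig of $R_0$ containing that vertex avoids $R_1$, so it lies in $A$. Hence $A$ is adjacent to $R_0$. The tree of $T'$ containing $A$ has volume at least $t$, so it meets $Z$. Hence every unit in that tree, and in particular $A$, is adjacent to $R_1\setminus R_0$. Take as hubs the set $R_0$, the at most $|Z|$ components of $T[R_1\setminus R_0]$, and the full groups. By Lemma~\ref{lem:hubs}, there are $O(m/t+g+1)$ such groups $A$.

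Every other light group that is adjacent to a full group consists of special vertices. We merge it into one such full group. A full group is adjacent to fewer than $2t$ groups, so it gains volume at most $\min\{2t^2,2ms/t\}$.

We now have a partition of $V(G)\setminus R_1$ into connected unions of twigs of $R_1$. Every part has volume at most $2t+2\min\{t^2,ms/t\}$, and only $O(m/t+g+1)$ parts are adjacent to another part. All steps so far are graph searches taking time $O(m)$. Lemma~\ref{lem:sweep} completes the proof.
\qed
\end{proof}

\section{Computing Planarizing Sets of Paths}

Let $R$ be a rooted set. For a component $C$ of $G\setminus R$, let $G_C=G[C\cup R]/R$, with the spanning tree inherited from $T$. The graph $G_C$ has at most $\vol(C)$ edges, and all these graphs together have at most $m$ edges. Gluing them at their roots gives $G/R$, so their genera $g_C$ satisfy
\begin{equation}\label{eq:additive}
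\sum_C g_C\le g.
\end{equation}
Moreover, adding to $R$ a planarizing set of each $G_C$ gives a planarizing set of $G$. Its number of leaves is at most the sum of the numbers of leaves of the sets used.

\begin{lemma}[Planarizing by recursion]\label{lem:slow}
A planarizing set with $O(g\log m)$ leaves can be computed in time $O(m\log m)$.
\end{lemma}
\begin{proof}
If $G$ is planar, return $\{r\}$, which has no leaves. Otherwise $g\ge1$, and we apply Lemma~\ref{lem:separator} with $s=m/256$ and $t=m/16$. We get a rooted set with $O(g)$ leaves for which every component $C$ has volume at most $m/2$. We recurse on the graphs $G_C$. The depth of the recursion is $O(\log m)$. Each level takes time $O(m)$, and by \eqref{eq:additive} it contributes $O(g)$ leaves.
\qed
\end{proof}

To avoid the logarithmic factors we planarize very small pieces optimally. The optimum is bounded by the following consequence of the tree--cotree decomposition: the root paths of the ends of some $g$ edges, together with these edges, cut the surface into a disk. See also \cite[Section~2]{MS12}.

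\begin{theorem}[Eppstein \cite{Epp03}, Erickson \& Whittlesey \cite{EW05}]\label{thm:cutgraph}
For every rooted spanning tree of a graph of genus $g$, there exists a planarizing set with at most $2g$ leaves.
\end{theorem}

\begin{lemma}[Planarizing by table lookup]\label{lem:fast}
Let $m_0\ge2$ and $t=(\log_2 m_0)^{1/4}$. After preprocessing in time $O(m_0)$, we can compute for any $G$ and $T$ a planarizing set with $O(m/t+g+1)$ leaves, in time $O(m)$.
\end{lemma}
\begin{proof}
Let $b=8t^2$. A connected graph with at most $b$ edges, together with a rooted spanning tree, can be encoded in $O(b\log b)=o(\log m_0)$ bits. For every code we find a planarizing set with the fewest leaves by exhaustive search, and store it in a table. This takes time $2^{O(b\log b)}=O(m_0)$.

Given $G$ and $T$, apply Lemma~\ref{lem:separator} with $s=t$. Every graph $G_C$ has at most $b$ edges. We encode it and read off its optimal planarizing set, in time linear in its size. By Theorem~\ref{thm:cutgraph} and \eqref{eq:additive}, these sets have at most $2g$ leaves in total.
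\qed
\end{proof}

\section{Peeling in Linear Time}\label{sec:peeling}

We first give a clustering procedure for planar graphs. It is allowed to leave some vertices uncovered. We say that a family of clusters \emph{cuts} an edge if some cluster contains exactly one of its ends.

\begin{lemma}[Clustering a planar graph]\label{lem:clusters}
Given a weighted planar graph, possibly disconnected, and an integer $\Delta\ge1$, we can sample in linear time a family of disjoint vertex sets, called clusters, such that:
\begin{description}
\item{(i)} every cluster induces a connected subgraph of diameter $O(\Delta)$;
\item{(ii)} every edge $e$ is cut with probability $O(\ell(e)/\Delta)$;
\item{(iii)} every path of length at most $\Delta$ lies in one cluster with probability at least $1/3$.
\end{description}
\end{lemma}
\begin{proof}
To \emph{chop} a connected graph with width $W$, choose any root, let $f$ be the distance from the root in this graph, and pick $\theta\in\{0,\dots,W-1\}$ uniformly. The \emph{layer} of $v$ is $\lfloor (f(v)+\theta)/W\rfloor$. The resulting \emph{pieces} are the components of the subgraphs induced by the layers.

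Let $W_j=100^j\Delta$. The pieces of level $0$ are the components of the given graph. For $j=1,2,3$, we obtain the pieces of level $j$ by chopping each piece of level $j-1$ with width $W_j$. A vertex $v$ is \emph{central} if for each $j=1,2,3$, in the $j$-th chop that involves $v$,
\[
(f(v)+\theta)\bmod W_j\ \in\ [W_{j-1},\,W_j-W_{j-1}).
\]
Every vertex is central with probability at least $0.94$.

Fix nested pieces $P_0\supseteq P_1\supseteq P_2\supseteq P_3$ and a central vertex $v\in P_3$. For $j<3$, a path in $P_j$ that starts at $v$ and has length at most $W_j$ stays in the layer of $v$ in the next chop, so it lies in $P_{j+1}$. By induction, for all $0\le j\le 3$,
\begin{equation}\label{eq:central}
\text{every path in $P_j$ from $v$ of length at most $W_j$ lies in $P_3$.}
\end{equation}

We claim that $P_3$ has no three central vertices whose pairwise distances in $P_3$ exceed $2W_3$. Suppose that $v_1,v_2,v_3$ are such vertices. The balls $B_1,B_2,B_3$ of radius $W_3$ around them in $P_3$ are disjoint and connected. For $j=1,2,3$, let $L_j$ be the set of vertices of $P_{j-1}$ whose layer is lower than that of $P_j$.

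Follow a shortest path in $P_{j-1}$ from $v_i$ to the root of $P_{j-1}$. The portion that stays in the layer of $v_i$ lies in $P_j$ and has length less than $W_j$. By \eqref{eq:central} it lies in $B_i$. If $L_j$ were empty, the root would belong to all three balls. Hence $L_j$ is non-empty and adjacent to every $B_i$. It is connected, since it contains the shortest paths from its vertices to the root. Finally, the sets $L_j\subseteq P_{j-1}\setminus P_j$ are disjoint from each other and from $P_3$. We have found a $K_{3,3}$ minor, which proves the claim.

In each piece $P$ of level $3$ that has a central vertex, choose a maximal set of central vertices with pairwise distances in $P$ greater than $2W_3$. It has one or two elements. Pick one of them uniformly. The cluster of $P$ is the ball in $P$ around it, with a uniformly random integer radius in $[3W_3,4W_3)$.

Property (i) is immediate. An edge $e$ is cut only if its ends are separated by a chop or by the boundary of the ball. This has probability at most $\ell(e)(1/W_1+1/W_2+2/W_3)$, giving (ii). For (iii), suppose that the first vertex of the path is central. By \eqref{eq:central}, the path lies in one piece of level $3$, within distance $2W_3+\Delta\le 3W_3$ of one of its at most two candidate centers. So it lies in a cluster with probability at least $0.94/2$. Each piece requires $O(1)$ shortest-path computations, so the time is linear.
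\qed
\end{proof}

A function $h:V(G)\to\mathbb{Z}$ is \emph{$1$-Lipschitz} if $|h(u)-h(v)|\le\ell(uv)$ for every edge $uv$. The hypothesis of the next lemma holds with $h\equiv0$ whenever $G\setminus S$ is planar.

\begin{lemma}[Peeling]\label{lem:peeling}
Let $G$ be a connected graph with $m$ edges, let $\emptyset\ne S\subseteq V(G)$, and let $h$ be $1$-Lipschitz. Write $\rho(v)=d_G(v,S)$. Suppose that for every integer $\Delta\ge1$ and every half-open interval $I$ of length $2\Delta$, the set
\[
\{v:\ \rho(v)\ge\Delta,\ h(v)\in I\}
\]
induces a planar graph. Then in expected time $O(m)$ we can sample a reduction of $G$ with distortion $O(1)$ whose core has vertex set $S$. Every edge of $G[S]$ is present in the core, with no greater length.
\end{lemma}
\begin{proof}
\emph{The construction.}
Fix a shortest-path forest rooted at $S$, and let $p(v)$ be the parent of $v\notin S$. Pick $\alpha\in[1,2)$ uniformly, and set
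\[
A_i=\{v:\ \alpha2^i\le\rho(v)<\alpha2^{i+1}\},\qquad \Delta_i=\lceil\alpha2^i\rceil .
\]
The sets $A_i$ with $i\ge-1$ partition $V(G)\setminus S$. We have $2^i\le\Delta_i\le2^{i+1}$, and $\Delta_i\le\rho(v)<2\Delta_i$ for $v\in A_i$. Since distances are integers, only $O(1)$ words of $\alpha$ are needed. We group the vertices into the sets $A_i$ by hashing.

We build a spanning subgraph $F$ of $G$, starting with no edges. Each non-empty $A_i$ is processed with its own independent random choices. Set $U=A_i$, and repeat the following round until $U$ is empty.
\begin{enumerate}
\item Pick $\theta\in\{0,\dots,2\Delta_i-1\}$ uniformly, and split $U$ into classes by the value of $\lfloor(h(v)+\theta)/(2\Delta_i)\rfloor$. Each class induces a planar graph. Apply Lemma~\ref{lem:clusters} to it, with parameter $\Delta_i$.
\item \emph{Accept} every cluster $C$ that contains a vertex $v$ with $p(v)\notin U$. Add to $F$ all edges of $G[C]$ and exactly one such edge $vp(v)$.
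\item Remove the accepted clusters from $U$.
\end{enumerate}
Every accepted cluster hangs by one edge from $S$, from a set $A_j$ with $j<i$, or from a cluster accepted in an earlier round. Therefore every component of $F$ is planar and contains exactly one vertex of $S$.

Let $\delta(v)=d_F(v,S)$. For an edge $e=uv$ of $G$ not in $F$, let
\[
\lambda(e)=\delta(u)+\ell(e)+\delta(v).
\]
The core $M$ joins two vertices of $S$ if their components of $F$ are adjacent in $G$. The length of this edge is the least $\lambda(e)$ over the edges $e$ between these components. Then $M$ is a connected minor of $G$, and the last assertion of the lemma holds. We output $H=F\cup M$.

Every edge of $H$ has the length of a walk in $G$ between its ends, so $d_H\ge d_G$. For $e=uv\notin F$ we have $d_H(u,v)\le2\lambda(e)$. To bound the distortion it thus suffices to show that every edge $e=uv$ satisfies
\begin{equation}\label{eq:goal}
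\E\big[\mathbf{1}_{e\notin F}\cdot(\delta(u)+\delta(v))\big]=O(\ell(e)).
\end{equation}

\emph{The number of rounds.}
Consider $v\in U$ at the start of a round. Follow parents from $v$ for as long as they stay in $U$. This path has length less than $\Delta_i$, and the parent of its last vertex is outside $U$. The path lies in one class with probability at least $1/2$. Given this, it lies in one cluster with probability at least $1/3$, and that cluster is accepted. So, whatever happened earlier, $v$ leaves $U$ in this round with probability at least $1/6$.

Let $\tau(v)$ be the round in which $v$ leaves $U$. Then $\E[\tau(v)\mid\alpha]\le6$. A round takes time $O(\vol(U))$, so all rounds take expected time $O(m)$. The core is computed with one more shortest-path computation and a radix sort of the edges.

\emph{The distance to $S$.}
Let $v\in A_i$. Following the clusters from $v$ towards $S$, we cross at most $\tau(v)$ of them before reaching a vertex $x(v)\in S\cup\bigcup_{j<i}A_j$. Hence, for an absolute constant $c$,
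\[
\delta(v)\le c\,2^i\tau(v)+\delta(x(v)).
\]
Given $\alpha$, both $\tau(v)$ and $x(v)$ are determined by the choices made for $A_i$. The values of $\delta$ on $\bigcup_{j<i}A_j$ are independent of these choices. Induction on $i$ therefore gives
\begin{equation}\label{eq:depth}
\E[\delta(v)\mid\alpha,\text{ choices for }A_i]\le c\,2^i(\tau(v)+6),
\qquad
\E[\delta(v)\mid\alpha]\le12c\,2^i\le 12c\,\rho(v).
\end{equation}

\emph{Proof of \eqref{eq:goal}.}
Assume that $\rho(u)\le\rho(v)$. If $\ell(e)\ge\rho(v)/2$, then \eqref{eq:goal} follows at once from \eqref{eq:depth}. Otherwise $\rho(u)>\rho(v)/2$, and neither end is in $S$.

The ends lie in different sets $A_i$ only if $\rho(u)<\alpha2^i\le\rho(v)$ for some $i$. This event depends only on $\alpha$ and has probability $O(\ell(e)/\rho(v))$. By \eqref{eq:depth} it contributes $O(\ell(e))$.

Now fix $\alpha$ such that $u,v\in A_i$. Let ${\cal E}_k$ be the event that both ends are in $U$ at the start of round $k$, and that the clusters of this round cut $e$. If $e\notin F$, then ${\cal E}_k$ holds for $k=\min\{\tau(u),\tau(v)\}$. The ends fall into different classes with probability at most $\ell(e)/(2\Delta_i)$. Together with Lemma~\ref{lem:clusters}(ii), this gives
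\[
\Pr[{\cal E}_k]\le(5/6)^{k-1}\cdot O(\ell(e)/2^i).
\]
Given ${\cal E}_k$, both $\tau(u)$ and $\tau(v)$ have expectation at most $k+6$. By \eqref{eq:depth}, the contribution of this case is at most
\[
\sum_{k\ge1}(5/6)^{k-1}\cdot O(\ell(e)/2^i)\cdot2c\,2^i(k+12)=O(\ell(e)),
\]
which proves \eqref{eq:goal}.
\qed
\end{proof}

\section{From Planarizing Paths to a Small Core}

In \cite{Sid10}, the union of $k$ planarizing paths is embedded into a tree with distortion $O(\log k)$. We reduce it to a small graph instead, and pay only a constant.

\begin{lemma}[Shrinking the core]\label{lem:shrink}
Let $G$ be a connected graph with $m$ edges and genus at most $g$. Given a shortest-path tree $T$ of $G$ and a planarizing set $R$ with $k$ leaves, we can sample in expected time $O(m)$ a reduction of $G$ with distortion $O(1)$, whose core always has $O(k+g+1)$ edges.
\end{lemma}
\begin{proof}
We compose three reductions. Let $h(v)=d_G(r,v)$, where $r$ is the root of $T$.

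\emph{Step 1: contracting onto the paths.}
Since $G\setminus R$ is planar, Lemma~\ref{lem:peeling} gives a reduction whose core $M_1$ has vertex set $R$. Distances in $M_1$ dominate those in $G$. Hence $h$ is $1$-Lipschitz on $M_1$, and the edges of $T[R]$ appear in $M_1$ with their original lengths.

Partition $R$ into a family ${\cal P}$ of at most $k+1$ disjoint paths, each contained in a root path of $T$. The distance along such a path between $u$ and $v$ is $|h(u)-h(v)|$. We may therefore delete from $M_1$ all chords of these paths without changing any distance. We call the edges between different paths \emph{rungs}.

\emph{Step 2: removing crossing rungs.}
For each pair of paths $P,Q\in{\cal P}$ joined by a rung, we select some of the rungs between them. For such a rung $e$, let $x(e)$ and $y(e)$ be the values of $h$ at its ends on $P$ and on $Q$. Both lie in the interval
\[
J(e)=[x(e)-\ell(e),\ x(e)+\ell(e)].
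\]
Call $e$ \emph{minimal} if $\ell(e)\le\ell(e')+|x(e)-x(e')|/2$ for all rungs $e'$ between $P$ and $Q$. Scan the minimal rungs in increasing order of $x$. Select the first one, and then each one whose interval is disjoint from that of the last selected rung. The selected intervals are pairwise disjoint. So the selected rungs have distinct ends, which occur in the same order on $P$ and on $Q$.

This takes linear time for all pairs together. One radix sort orders the rungs by pair and by position on $P$, and a forward and a backward scan identify the minimal ones.

We now bound the detour for an arbitrary rung $e$. Choose $e'$ minimizing $\ell(e')+|x(e)-x(e')|/2$. This minimum is at most $\ell(e)$, and $e'$ is minimal by the triangle inequality. Some selected rung $e''$, possibly $e'$ itself, has $J(e'')\cap J(e')\ne\emptyset$. As $e''$ is minimal,
\[
|x(e')-x(e'')|\le\ell(e')+\ell(e'')\le2\ell(e')+|x(e')-x(e'')|/2 .
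\]
Thus $|x(e')-x(e'')|\le4\ell(e')$ and $\ell(e'')\le3\ell(e')$. It follows that
\[
\ell(e'')+|x(e)-x(e'')|\le7\ell(e')+|x(e)-x(e')|\le7\ell(e).
\]
The ends of $e$ are joined through $P$, $e''$ and $Q$ by a path of length
\[
|x(e)-x(e'')|+\ell(e'')+|y(e)-y(e'')|
\le2\big(\ell(e'')+|x(e)-x(e'')|\big)+\ell(e)\le15\ell(e).
\]
Let $M_2$ consist of the paths in ${\cal P}$ and all selected rungs. Replacing $M_1$ by $M_2$ is a reduction with distortion $15$.

\emph{Step 3: contracting onto the branching points.}
Scan each path of ${\cal P}$ from one end, and close the current segment as soon as it is adjacent in $M_2$ to at least three other paths. Let $S$ consist of $r$ and the last vertex of every closed segment. Then any subpath of a path in ${\cal P}$ that avoids $S$ is adjacent to at most two other paths.

To bound $|S|$, color every path red or blue, independently and uniformly. With probability at least $1/16$, a given closed segment lies on a red path and is adjacent to three blue paths. Apply Lemma~\ref{lem:hubs} to $M_2$, which is a minor of $G$, with the blue paths as hubs. Taking expectations gives $|S|\le32(k+1+g)+1$.

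We check that $M_2$, $S$ and $h$ satisfy the hypothesis of Lemma~\ref{lem:peeling}. Let $I$ be a half-open interval of length $2\Delta$, and let
\[
X=\{v:\ d_{M_2}(v,S)\ge\Delta,\ h(v)\in I\}.
\]
For each $P\in{\cal P}$ that meets $X$, let $P'$ be the shortest subpath containing $X\cap V(P)$. Its length is less than $2\Delta$, and both its ends are at distance at least $\Delta$ from $S$. So $P'$ avoids $S$.

The adjacency graph of the subpaths $P'$ therefore has maximum degree at most two, and its components are paths and cycles. For one component, draw its subpaths in order as vertical lines on a cylinder, placing each vertex $v$ at height $h(v)$. The rungs between two consecutive lines can be drawn in the strip between them without crossings, by Step~2. Hence $M_2[X]$ is planar.

Lemma~\ref{lem:peeling} now gives a reduction of $M_2$ whose core has vertex set $S$. This core is a minor of $G$, so it has at most $3|S|+3g$ edges.
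\qed
\end{proof}

\section{Putting Everything Together}

\begin{proof}[of Theorem~\ref{thm:reduction}]
We may assume that $G$ is not planar. Build the table of Lemma~\ref{lem:fast} with $m_0=m$, and let $t=(\log_2m)^{1/4}$.

We compose reductions, starting with $G$ as its own core. In each round we compute a shortest-path tree of the current core, find a planarizing set, and apply Lemma~\ref{lem:shrink}. Every core is a minor of $G$, so it has genus at most $g$, and its number of edges $N$ is at most $m$. There are two kinds of rounds.
\begin{itemize}
\item A \emph{fast} round uses Lemma~\ref{lem:fast}. It takes expected time $O(N)$ and leaves a core with $O(N/t+g)$ edges.
\item A \emph{slow} round uses Lemma~\ref{lem:slow}. It takes expected time $O(N\log m)$ and leaves a core with $O(g\log m)$ edges.
\end{itemize}

We first perform four fast rounds. After them $N\le c(m/\log_2 m+g)$, for an absolute constant $c$. If $N>2cm/\log_2 m$, then $N<2cg$, and we stop. Otherwise a slow round takes expected time $O(m)$. We perform it, followed by four more fast rounds. The core then has $O((g\log m)/t^4+g)=O(g)$ edges. No step uses the value of $g$.

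There are at most nine rounds, so the distortion is $O(1)$ and the expected time is $O(m)$. Each use of Lemma~\ref{lem:peeling} increases the largest edge length by a factor of $O(m)$, so all lengths still fit in $O(1)$ words.
\qed
\end{proof}

The last ingredient is a fast implementation of the embedding of Fakcharoenphol, Rao and Talwar \cite{FRT04}.

\begin{theorem}[Blelloch, Gu \& Sun \cite{BGS17}]\label{thm:trees}
Given a connected graph with $N\ge2$ edges of positive length, one can sample from a stochastic embedding into hierarchically well-separated trees with distortion $O(\log N)$. The running time is $O(N\log N)$ with high probability.
\end{theorem}

We make two standard adjustments. First, we restart the algorithm whenever it exceeds its time bound. This conditions on an event of probability at least $1/2$, so it at most doubles the distortion, and the time bound then holds in expectation. Second, the auxiliary vertices of such a tree can be removed in linear time, at a constant cost in distortion, by identifying each of them with a representative leaf \cite{KRS01}.

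\begin{proof}[of Theorem~\ref{thm:main}]
Sample a graph $H$ with core $M$ by Theorem~\ref{thm:reduction}. If $M$ is a tree, output $H$. Otherwise apply Theorem~\ref{thm:trees} to $M$, and replace $M$ in $H$ by the resulting tree on $V(M)$. We obtain a tree with planar graphs attached at single vertices, which is a planar graph on $V(G)$. Since $M$ has $O(g)$ edges, the total distortion is $O(\log(g+1))$ and the total expected time is $O(m+g\log g)$.
\qed
\end{proof}

\end{document}
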